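\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{T}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\A}{A^s_{p,q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}

\title{Regularity and Decay of Radial Functions:\\ a Direct Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the decay theorem and the trace theorem of Sickel,
Skrzypczak and Vyb\'{\i}ral for radial subspaces of Besov and Lizorkin-Triebel
spaces. All parameters and all limiting cases are covered. The tool is the
Peetre maximal function, which for a radial function is essentially constant
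on thin spherical shells.
\end{abstract}

\tableofcontents

\section{Introduction}

A radial function cannot be large at one point without being large on a whole
sphere. Strauss \cite{St} turned this into an inequality, now known as the

\smallskip\noindent
{\em Radial Lemma: For $d\ge2$, a radial $f\in H^1(\Rd)$ is continuous off the
origin, after correction on a null set, and
$|x|^{(d-1)/2}|f(x)|\le c\,\|f\,|H^1(\Rd)\|$.}

\smallskip
Lions \cite{Li} treated $W^1_p$, and Sickel and Skrzypczak \cite{SS} passed to
fractional smoothness. The full picture for the spaces $B^s_{p,q}(\Rd)$ and
$F^s_{p,q}(\Rd)$ is due to Sickel, Skrzypczak and Vyb\'{\i}ral \cite{SSV}. Their
paper has two principal results:
\begin{itemize}
\item[(a)] the sharp form of the Radial Lemma, at infinity \cite[Thm.~10]{SSV}
and at the origin \cite[Thms.~13, 14]{SSV};
\item[(b)] the description of the restrictions of radial functions to a line
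\cite[Thm.~3]{SSV}.
\end{itemize}
Both are derived there from the atomic decomposition of \cite{SS}, which is
built on a special sequence of coverings of $\Rd$ by balls. The sharpness
assertions in (a) draw in addition on (b), on wavelets, on interpolation and on
Bourdaud's extremal functions. The extensions to Morrey-type spaces \cite{SYY}
and to manifolds \cite{GS} also work with adapted atoms.

Elementary arguments are known for parts of the range. Cho and Ozawa \cite{CO}
handle $p=2$, including the limiting space $\dot B^{1/2}_{2,1}$. De N\'apoli and
Drelichman \cite{DD} obtain the upper bounds for Bessel potential spaces with
$1<p<\infty$, $s>1/p$, from estimates of convolutions. These results do not
include $p\le1$, where the limiting spaces $F^{1/p}_{p,\infty}$ occur. For (b)
in Sobolev spaces of integer order see \cite{Os,MV}.

Here we prove (a) and (b) in full, independently of each other, and quote only
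two classical maximal inequalities in which symmetry plays no role. The idea
for (a) is as follows. Let $f_j$ be the $j$-th dyadic block of a radial $f$.
Then $|f_j(x)|$ is dominated by the Peetre maximal function $f_j^*$ at every
point of the shell
\[
2^{-j-1}<|y|-|x|\le 2^{-j}.
\]
These shells are pairwise disjoint, and their volume is at least
$c\,2^{-j}|x|^{d-1}$. Integrating over them and summing in $j$ gives the Radial
Lemma, limiting cases included. A single family of test functions shows that
nothing has been lost. For (b) it is enough to cut each $f_j$ along shells.

Several ingredients have predecessors. That the blocks $f_j$ are radial is also
the starting point of \cite{SS}. Passing to disjoint sets in order to remove
the index $q$ is a device of Frazier and Jawerth \cite{FJ}, and it is applied to
atomic coefficients in \cite[Sect.~4.1]{SSV}. Expansions into radial building
blocks go back to Epperson and Frazier \cite{EF}. What we add is the direct
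route, together with the two-sided estimate in Proposition~\ref{point}.

Section~\ref{main} contains the statements. The maximal inequalities are
recalled in Subsection~\ref{maxi}, and the rest of Section~\ref{trace} proves
(b). The proof of (a) in Section~\ref{decay} uses nothing from
Section~\ref{trace} except Subsection~\ref{maxi}.

\subsection*{Notation}

Always $d\ge2$, $0<p<\infty$, $0<q\le\infty$ and $s\in\R$. The letter $A$ stands
for $B$ or $F$, and $RE$ is the set of rotation invariant elements of a space
$E$. We write $\|\cdot\|_p$ for the quasi-norm of $L_p(\Rd)$. Constants in
$\lesssim$ and $\asymp$ depend only on the parameters and on fixed auxiliary
functions.

Fix a radial $\psi\in C_0^\infty(\Rd)$ that equals $1$ for $|\xi|\le1$ and $0$
for $|\xi|\ge3/2$. Put $\varphi_0:=\psi$,
$\varphi_j(\xi):=\psi(2^{-j}\xi)-\psi(2^{1-j}\xi)$ for $j\ge1$, and
\[
f_j:=\Delta_jf:=\mathcal F^{-1}(\varphi_j\mathcal Ff),\qquad f\in\cs'(\Rd).
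\]
The $f_j$ are smooth, $f=\sum_jf_j$ in $\cs'(\Rd)$, and the $f_j$ are radial if
$f$ is. For a sequence $(G_j)_{j\ge0}$ of functions on $\Rd$ let
\[
\|(G_j)\,|\ca\|:=
\begin{cases}
\big(\sum_j2^{jsq}\|G_j\|_p^q\big)^{1/q}&\text{if }A=B,\\[1mm]
\big\|\big(\sum_j2^{jsq}|G_j|^q\big)^{1/q}\big\|_p&\text{if }A=F,
\end{cases}
\]
with suprema if $q=\infty$. The quasi-Banach space $\A=\A(\Rd)$ is defined by
the finiteness of $\|f\,|\A\|:=\|(f_j)\,|\ca\|$. To treat both scales at once we
put
\[
\begin{array}{lll}
u:=q,\quad&\nu:=\min(1,p)&\quad\text{if }A=B,\\
u:=p,\quad&\nu:=\min(1,p,q)&\quad\text{if }A=F,
\end{array}
\qquad\text{and}\qquad\sigma:=d\Big(\frac1\nu-1\Big).
\]
Thus $\sigma$ is the number usually called $\sigma_p(d)$, respectively
$\sigma_{p,q}(d)$. Finally, $u'$ is the conjugate exponent of $u$, with
$u':=\infty$ if $u\le1$.

\section{Main results}\label{main}

\subsection{Traces of radial subspaces}

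Let $\bar p:=\max(1,p)$. By polar coordinates, $\ext g(x):=g(|x|)$ defines an
isomorphism of the even functions in $L_{\bar p}(\R,|t|^{d-1})$ onto
$RL_{\bar p}(\Rd)$. Its inverse is $\tr f(t):=f(te_1)$. For $j,k\in\N_0$ let
\[
P_{j,k}:=\{y\in\Rd:\ k\le2^j|y|<k+1\}.
\]

\begin{Def}\label{atoms}
Let $L\in\N_0$.

(i) An {\em even $L$-atom of index $(j,k)$} is an even function $g\in C^L(\R)$,
supported in $\{t:\ k-\frac12\le2^j|t|\le k+\frac32\}$, with
$|g^{(n)}|\le2^{(j-1)n}$ for $0\le n\le L$.

(ii) The space $T\A(\R,L,d)$ consists of all functions
\begin{equation}\label{dec}
g=\sum_{j=0}^\infty\sum_{k=0}^\infty\lambda_{j,k}\,g_{j,k}
\qquad\text{(convergence in }L_{\bar p}(\R,|t|^{d-1})),
\end{equation}
where $g_{j,k}$ is an even $L$-atom of index $(j,k)$ and
\[
\|\lambda\|:=\|(U_j)\,|\ca\|<\infty,\qquad
U_j:=\sum_k|\lambda_{j,k}|\,\chi_{P_{j,k}}.
\]
The quasi-norm of $g$ is the infimum of $\|\lambda\|$ over all such
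representations.
\end{Def}

This is \cite[Defs.~1--3]{SSV} in a shorter form. Indeed, polar coordinates and
$|P_{j,k}|\asymp2^{-jd}(1+k)^{d-1}$ show that $\|\lambda\|$ is equivalent to the
quasi-norm of the sequence space $b^s_{p,q,d}$, respectively $f^s_{p,q,d}$, used
there.

\begin{T}\label{thtrace}
Let $s>\sigma$ and $L\ge[s]+1$. Then $\tr$ is an isomorphism of $R\A(\Rd)$ onto
$T\A(\R,L,d)$, and its inverse is $\ext$.
\end{T}

\subsection{Decay and boundedness}

Following \cite{SSV}, we write $(s,p,q)\in U(A)$ if either $s>1/p$, or $s=1/p$
and $u\le1$. Equivalently,
\begin{equation}\label{UA}
\big(2^{-j(s-1/p)}\big)_{j\ge0}\in\ell_{u'}.
\end{equation}

\subsubsection{The behaviour near infinity}

\begin{T}\label{thinf}
{\rm (i)} Let $(s,p,q)\in U(A)$. Every $f\in R\A$ coincides on
$\Rd\setminus\{0\}$ with a continuous function, and
\[
|x|^{(d-1)/p}\,|f(x)|\le c\,\|f\,|\A\|,\qquad x\ne0,
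\]
with $c$ independent of $f$ and $x$.

{\rm (ii)} Under the same assumption, $|x|^{(d-1)/p}f(x)\to0$ as $|x|\to\infty$.

{\rm (iii)} There is $c>0$ such that for every $x$ with $|x|\ge1$ some
$f\in R\cs(\Rd)$ satisfies $\|f\,|\A\|=1$ and $|x|^{(d-1)/p}|f(x)|\ge c$.

{\rm (iv)} Let $(s,p,q)\notin U(A)$. Then there is $f\in R\A\cap L_1(\Rd)$ with
$\|f\,|\A\|=1$ which is essentially unbounded on every ball.
\end{T}

\begin{Rem}
This contains \cite[Thm.~10]{SSV}. Part (iv) is proved there for neighbourhoods
of a given sequence $x^j\to\infty$, under the extra conditions
$1/p>\sigma_p(d)$ and, if $A=F$, $1/p>\sigma_q(d)$. We need neither condition.
Part (iv) also covers \cite[Lem.~4]{SSV}, where $x^j\to0$.
\end{Rem}

\subsubsection{The behaviour near the origin}

\begin{T}\label{thzero}
{\rm (i)} Let $(s,p,q)\in U(A)$ and $s<d/p$. Then
\[
|x|^{d/p-s}\,|f(x)|\le c\,\|f\,|\A\|,\qquad0<|x|\le1,\quad f\in R\A.
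\]

{\rm (ii)} There is $c>0$ such that for every $x$ with $0<|x|\le1$ some
$f\in R\cs(\Rd)$ satisfies $\|f\,|\A\|=1$ and $|x|^{d/p-s}|f(x)|\ge c$.

{\rm (iii)} Let $s=d/p$ and $u>1$. Then
\[
(-\log|x|)^{-1/u'}\,|f(x)|\le c\,\|f\,|\A\|,\qquad0<|x|\le1/2,\quad f\in R\A,
\]
and this is sharp in the sense of {\rm (ii)}.
\end{T}

\subsubsection{The norm of a point evaluation}

Both theorems come from one estimate. For $r>0$ define
\[
\mu_j(r):=2^{-j}(r+2^{-j})^{d-1},\qquad
w_j(r):=2^{-js}\mu_j(r)^{-1/p}
=\frac{2^{-j(s-1/p)}}{(r+2^{-j})^{(d-1)/p}},
\]
and let $W(r):=\|(w_j(r))_j\,|\ell_{u'}\|\in(0,\infty]$.

\begin{Prop}\label{point}
Let $|x|=r>0$. The following holds with constants independent of $x$.

{\rm (i)} $\sum_j|f_j(x)|\lesssim W(r)\,\|f\,|\A\|$ for all $f\in R\A$.

{\rm (ii)} For every finite sequence $(c_j)$ there is $f\in R\cs(\Rd)$ with
\[
f(x)=\sum_jc_j,\qquad
\|f\,|\A\|\lesssim\big\|(c_j/w_j(r))_j\,|\ell_u\big\|,\qquad
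\|f\|_1\lesssim\sum_j|c_j|\,\mu_j(r).
\]
\end{Prop}

\begin{Rem}
The supremum of $|\sum_jc_j|$ over all finite sequences with
$\|(c_j/w_j(r))\,|\ell_u\|\le1$ equals $W(r)$. Hence, for all parameters,
\begin{equation}\label{two}
\sup\big\{|f(x)|:\ f\in R\cs(\Rd),\ \|f\,|\A\|=1\big\}\asymp W(|x|).
\end{equation}
\end{Rem}

\section{Traces of radial subspaces -- proofs}\label{trace}

\subsection{Maximal functions}\label{maxi}

Fix $0<\varrho<\nu$ and put $a:=d/\varrho$. Let $M$ be the Hardy-Littlewood
maximal operator and $M_\varrho g:=(M|g|^\varrho)^{1/\varrho}$. For a sequence
$(G_j)$ the Peetre maximal functions are
\[
G_j^*(y):=\sup_{z\in\Rd}\frac{|G_j(z)|}{(1+2^j|y-z|)^a}.
\]
We quote two results.
\begin{itemize}
\item[(M1)] $\|(M_\varrho G_j)\,|\ca\|\lesssim\|(G_j)\,|\ca\|$ for all
sequences of measurable functions. If $A=B$ or $q=\infty$, this is the
Hardy-Littlewood theorem. Otherwise it is the Fefferman-Stein inequality
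\cite{FS}.
\item[(M2)] If $G_j\in L_p\cap\cs'$ has its Fourier transform supported in
$|\xi|\le2^{j+1}$, then $G_j^*\lesssim M_\varrho G_j$, uniformly in $j$. This
is Peetre's inequality \cite{Pe}, \cite[1.3.1, 1.4.1]{Tr}.
\end{itemize}
Together they give the familiar estimate
\begin{equation}\label{peetre}
\|(f_j^*)\,|\ca\|\lesssim\|f\,|\A\|.
\end{equation}
Symmetry enters through the next observation.

\begin{Lem}\label{shell}
If $G_j$ is radial, then for all $y,z\in\Rd$
\[
|G_j(z)|\le G_j^*(z)\le\big(1+2^j\big||y|-|z|\big|\big)^a\,G_j^*(y).
\]
\end{Lem}

\begin{proof}
The triangle inequality gives $G_j^*(z)\le(1+2^j|y-z|)^aG_j^*(y)$. Since $G_j^*$
is radial, we may first rotate $z$ onto the ray through $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thtrace}}

We need the radial extension of a single atom. The Taylor argument below is the
one from \cite[Sect.~3.2]{SSV}.

\begin{Lem}\label{oneatom}
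If $g$ is an even $L$-atom of index $(j,k)$, then $\ext g\in C^L(\Rd)$ and
$|D^\alpha\ext g|\lesssim2^{j|\alpha|}$ for $|\alpha|\le L$.
\end{Lem}

\begin{proof}
By dilation we may take $j=0$. For $h\in C^L(\R)$ and $y\ne0$ the chain rule
gives
\[
|D^\alpha[h(|y|)]|\lesssim\sum_{n\le|\alpha|}|h^{(n)}(|y|)|\,|y|^{n-|\alpha|}.
\]
With $h=g$ this settles $|y|\ge1/2$. For $|y|<1/2$ write $g=Q+h$, where $Q$ is
the Taylor polynomial of order $L$ at $0$. As $Q$ is even, $Q(|y|)$ is a
polynomial in $y$ with bounded coefficients. Moreover,
$h^{(n)}(t)/|t|^{L-n}$ is uniformly bounded and tends to $0$ as $t\to0$. So the
derivatives of $h(|y|)$ of order at most $L$ are bounded and tend to $0$ at the
origin. By the mean value theorem, $h(|y|)$ is $C^L$ there too.
\end{proof}

Since $s>\sigma$ and $L>s$, we can take $\varrho$ so close to $\nu$ that
\[
\varepsilon:=\min\big(L-s,\ s-d(1/\varrho-1)\big)>0.
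\]

\noindent{\em Step 1.} Convergence. Let $\|\lambda\|<\infty$, let $g_{j,k}$ be
even $L$-atoms, and put $v_j:=\sum_k\lambda_{j,k}\ext g_{j,k}$. A point $y$ lies
in at most three of the supports, and then within distance $2^{-j}$ of the
corresponding $P_{j,k}$. Hence, by Lemma~\ref{oneatom},
\begin{equation}\label{major}
\sum_k|\lambda_{j,k}D^\alpha\ext g_{j,k}|\lesssim2^{j|\alpha|}\,U_j^*,
\qquad|\alpha|\le L.
\end{equation}
If $z\in P_{j,k}$, then $P_{j,k}$ contains an open ball of radius $2^{-j-1}$
inside $B(y,|y-z|+2^{-j})$. Averaging $U_j^\varrho$ over the latter ball shows
that $U_j^*\lesssim M_\varrho U_j$. Put $V_j:=M_\varrho U_j^*$. Then
Lemma~\ref{shell} and (M1) give
\begin{equation}\label{V}
U_j^*\lesssim V_j,\qquad
\|(V_j)\,|\ca\|\lesssim\|(U_j^*)\,|\ca\|\lesssim\|\lambda\|.
\end{equation}
Lemma~\ref{shell} also gives $\|U_j^*\|_\infty\lesssim2^{jd/p}\|U_j^*\|_p$.
Consequently
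\[
\|U_j^*\|_{\bar p}\lesssim2^{j\sigma}\|U_j^*\|_p
\lesssim2^{j(\sigma-s)}\|\lambda\|,
\]
which is summable. By \eqref{major} and dominated convergence, the series
$\sum_{j,k}\lambda_{j,k}\ext g_{j,k}$ converges unconditionally in
$L_{\bar p}(\Rd)$. So \eqref{dec} converges as required, and
$\ext g=\sum_jv_j$.

\medskip\noindent{\em Step 2.} Boundedness of $\ext$. This is the usual almost
orthogonality argument, cf.\ \cite{FJ}. The kernel $K_i$ of $\Delta_i$ satisfies
$|K_i(z)|\lesssim2^{id}(1+2^i|z|)^{-N}$ for every $N$, and all its moments
vanish if $i\ge1$.

For $i>j$ subtract from $v_j$ its Taylor polynomial of order $L-1$ at $y$. By
\eqref{major}, Lemma~\ref{shell} and \eqref{V},
\[
|\Delta_iv_j(y)|\lesssim U_j^*(y)\int|K_i(z)|\,(2^j|z|)^L(1+2^j|z|)^a\,dz
\lesssim2^{-(i-j)L}\,V_j(y).
\]
For $i\le j$ the same three facts give
\[
|v_j(y-z)|\lesssim U_j^*(y-z)^\varrho\,
\big[2^{(j-i)a}(1+2^i|z|)^a\,V_j(y)\big]^{1-\varrho}.
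\]
Integrate this against $|K_i(z)|$ and use
$\int2^{id}(1+2^i|z|)^{-d-1}U_j^*(y-z)^\varrho\,dz\lesssim V_j(y)^\varrho$. The
result is $|\Delta_iv_j|\lesssim2^{(j-i)d(1/\varrho-1)}V_j$. Altogether,
\[
2^{is}|\Delta_i\ext g|\lesssim\sum_j2^{-\varepsilon|i-j|}\,2^{js}V_j.
\]
Convolution with $(2^{-\varepsilon|i|})_i$ is bounded on $\ell_q(L_p)$ and on
$L_p(\ell_q)$, because the $\min(1,p,q)$-th powers of these quasi-norms are
subadditive. Hence $\|\ext g\,|\A\|\lesssim\|\lambda\|$ by \eqref{V}.

\medskip\noindent{\em Step 3.} Boundedness of $\tr$. Let $f\in R\A$. The block
$f_j$ is reproduced by convolution with $2^{jd}\Theta(2^j\cdot)$ for a fixed
$\Theta\in\cs(\Rd)$. Therefore
$|D^\alpha f_j|\lesssim2^{j|\alpha|}f_j^*$ for $|\alpha|\le L$.

Choose a smooth $\theta$ that equals $0$ on $(-\infty,-1/2]$ and $1$ on
$[0,\infty)$, and put
\[
\eta_{j,k}(t):=\theta(2^j|t|-k)-\theta(2^j|t|-k-1).
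\]
These functions are smooth and even, they are supported in
$k-\frac12\le2^j|t|\le k+1$, and $\sum_{k\ge0}\eta_{j,k}=1$. Define
\[
\lambda_{j,k}:=C\inf_{P_{j,k}}f_j^*,\qquad
g_{j,k}(t):=\lambda_{j,k}^{-1}\,\eta_{j,k}(t)\,f_j(te_1).
\]
(If $\lambda_{j,k}=0$, then $f_j=0$ by Lemma~\ref{shell}, and we put
$g_{j,k}:=0$.) By Lemma~\ref{shell},
$f_j^*(te_1)\le3^a\inf_{P_{j,k}}f_j^*$ on the support of $\eta_{j,k}$. So the
Leibniz rule shows that $g_{j,k}$ is an even $L$-atom of index $(j,k)$, once the
constant $C$ is large enough.

By construction $U_j\le Cf_j^*$, whence $\|\lambda\|\lesssim\|f\,|\A\|$ by
\eqref{peetre}. Also $v_j=f_j$. Step~1 now shows that $f=\sum_jf_j$ belongs to
$L_{\bar p}(\Rd)$ and that $\tr f$ has the representation \eqref{dec}. As $\tr$
and $\ext$ are inverse to each other, the theorem follows. \qed

\section{Decay properties -- proofs}\label{decay}

\subsection{Proof of Proposition \ref{point}(i)}

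The shells
\[
E_j(r):=\{y:\ 2^{-j-1}<|y|-r\le2^{-j}\},\qquad j\in\N_0,
\]
are pairwise disjoint, and $|E_j(r)|\asymp\mu_j(r)$. By Lemma~\ref{shell},
$|f_j(x)|\le2^af_j^*(y)$ for all $y\in E_j(r)$. Taking the $L_p$-mean over
$E_j(r)$ we obtain
\begin{equation}\label{key}
|f_j(x)|\lesssim w_j(r)\,\gamma_j(r),\qquad
\gamma_j(r):=\|2^{js}f_j^*\,|L_p(E_j(r))\|.
\end{equation}
Put $G:=\sup_j2^{js}f_j^*$. For every $J\ge0$,
\begin{equation}\label{tail}
\|(\gamma_j(r))_{j\ge J}\,|\ell_u\|\le
\begin{cases}
\big\|(2^{js}\|f_j^*\|_p)_{j\ge J}\,|\ell_q\big\|&\text{if }A=B,\\[2mm]
\Big(\displaystyle\int_{r<|y|\le r+2^{-J}}G^p\,dy\Big)^{1/p}&\text{if }A=F,
\end{cases}
\end{equation}
where the second line holds because the shells are disjoint. By \eqref{peetre}
the right-hand side is $\lesssim\|f\,|\A\|$. Now sum \eqref{key} over $j$ and
apply H\"older's inequality, or $\ell_u\subset\ell_1$ if $u\le1$. \qed

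\subsection{Test functions}

\begin{Lem}\label{test}
For $r>0$ and $j\in\N_0$ there is $h_j\in R\cs(\Rd)$, with Fourier transform
supported in $\frac34\,2^j\le|\xi|\le2^j$, such that $h_j(x)=1$ for $|x|=r$ and
\[
|h_j(y)|\le c_N\big(1+2^j\big||y|-r\big|\big)^{-N},\qquad N>0.
\]
The constants $c_N$ do not depend on $r$ and $j$.
\end{Lem}

\begin{proof}
By dilation we may take $j=0$. Fix a radial $\Phi\in\cs(\Rd)$, $\Phi\ne0$, such
that $\widehat\Phi\ge0$ is supported in $\frac34\le|\xi|\le1$. Put
\[
H(y):=\int_{S^{d-1}}\Phi(y-r\omega)\,d\omega,\qquad m(r):=H(re_1).
\]
Then $H$ is a radial Schwartz function with the required spectrum. For $t\ge1$
the cap $\{\omega:|y-r\omega|\le t\}$ has measure $\lesssim t^{d-1}(1+r)^{1-d}$.
Summation over dyadic $t$ gives
\begin{equation}\label{cap}
\int_{|y-r\omega|\ge T}|\Phi(y-r\omega)|\,d\omega
\le c_N(1+r)^{1-d}(1+T)^{-N},\qquad T\ge0.
\end{equation}
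For $T=\big||y|-r\big|$ the integral extends over the whole sphere. So
$h_0:=H/m(r)$ has all the stated properties, provided
$m(r)\gtrsim(1+r)^{1-d}$.

The function $m$ is continuous on $[0,\infty)$. It is positive, since averaging
$H$ over $|y|=r$ yields
\[
m(r)=c\int\widehat\Phi(\xi)\,
\Big|\int_{S^{d-1}}e^{ir\omega\cdot\xi}\,d\omega\Big|^2d\xi,\qquad c>0,
\]
and the inner integral is a nonzero real-analytic function of $\xi$. Finally,
$r^{d-1}m(r)$ is the integral of $\Phi$ over the sphere with centre $re_1$ and
radius $r$. As $r\to\infty$, this sphere converges in $C^1$ to the hyperplane
$y_1=0$ inside each ball $B(0,T)$. By \eqref{cap}, the part outside that ball
contributes $O(1/T)$, uniformly in $r$. Therefore
\[
r^{d-1}m(r)\longrightarrow\int_{\R^{d-1}}\Phi(0,y')\,dy'
=c'\int_\R\widehat\Phi(te_1)\,dt>0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{point}(ii)}

Take $f:=\sum_jc_jh_j$, so that $f(x)=\sum_jc_j$. On the spectrum of $h_j$ we
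have $\varphi_j=1$ and $\varphi_i=0$ for $i\ne j$. Hence $f_j=c_jh_j$.

Write $\tau_j:=2^j\big||y|-r\big|$. For $|y|\ne r$, Lemma~\ref{test} gives
\[
|h_j(y)|+|h_j(y)|^p\lesssim\frac{\tau_j^{1/2}}{1+\tau_j}\;b_j(y),\qquad
b_j(y):=\tau_j^{-1/2}(1+\tau_j)^{-d-1}.
\]
Since $|y|\le(r+2^{-j})(1+\tau_j)$, polar coordinates yield
\[
\int b_j\,dy\lesssim\mu_j(r)\int_0^\infty\tau^{-1/2}(1+\tau)^{-2}\,d\tau
\lesssim\mu_j(r).
\]
Thus $\|h_j\|_1+\|h_j\|_p^p\lesssim\mu_j(r)$. This proves the $L_1$-bound, and
the case $A=B$.

Let $A=F$. Because $\tau_{j+1}=2\tau_j$, the sequence
$(\tau_j^{1/2}/(1+\tau_j))_j$ is bounded in $\ell_{q/p}$, uniformly in $y$ and
$r$. Hence
\[
\big\|(2^{js}c_jh_j(y))_j\,|\ell_q\big\|^p
\lesssim\sup_j|2^{js}c_j|^p\,b_j(y)\le\sum_j|2^{js}c_j|^p\,b_j(y).
\]
Integration gives $\|f\,|F^s_{p,q}\|^p\lesssim\sum_j|c_j/w_j(r)|^p$. \qed

\subsection{Proof of Theorem \ref{thinf}}

{\em Step 1.} Proof of (i) and (ii). If $s>1/p$, then
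$\A\hookrightarrow B^{1/p}_{p,1}$ directly from the definitions. So we may assume
$s=1/p$ and $u\le1$. Then \eqref{key} implies
\[
|x|^{(d-1)/p}\,|f_j(x)|\lesssim\gamma_j(|x|),
\]
and $\sum_{j\ge J}\gamma_j(r)$ is bounded by the right-hand side of
\eqref{tail}. That bound is $\lesssim\|f\,|\A\|$, and it tends to $0$ as
$J\to\infty$, uniformly in $r$. For $A=B$ it is the tail of a convergent series.
For $A=F$ note that $r\mapsto\int_{|y|\le r}G^p\,dy$ is continuous, monotone and
bounded, hence uniformly continuous.

Therefore $\sum_j|x|^{(d-1)/p}f_j(x)$ converges uniformly, and its sum is
$\lesssim\|f\,|\A\|$ in modulus. Each term is continuous. Each term also
vanishes at infinity, because $f_j^*\in L_p$ implies $\gamma_j(r)\to0$ as
$r\to\infty$. Since $f=\sum_jf_j$ in $\cs'$, both claims follow.

\medskip\noindent{\em Step 2.} Proof of (iii). Use \eqref{two} and
$W(r)\ge w_0(r)\asymp r^{-(d-1)/p}$ for $r\ge1$.

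\medskip\noindent{\em Step 3.} Proof of (iv). We use condensation of
singularities. The space $X:=R\A\cap L_1(\Rd)$, with the sum of the two
quasi-norms, is completely metrizable. For $n\in\N$ and an open ball $Q$ with
rational centre and radius, the set
\[
X_{Q,n}:=\{f\in X:\ |f|\le n\text{ a.e.\ on }Q\}
\]
is closed. Suppose it has an interior point. Taking differences, we find that
bounded subsets of $X$ are bounded in $L_\infty(Q)$.

Fix $x\in Q\setminus\{0\}$ and apply Proposition~\ref{point}(ii) with
$c_j=1/(j+1)$ for $0\le j\le J$. Since $(s,p,q)\notin U(A)$, the sequence
$(2^{j(s-1/p)}/(j+1))_j$ belongs to $\ell_u$. Also $\sum_j\mu_j(|x|)<\infty$. So
the resulting continuous functions stay bounded in $X$ as $J\to\infty$, while
their values at $x$ tend to infinity. This is a contradiction.

By Baire's theorem, some $f\in X$ lies in none of the sets $X_{Q,n}$. It remains
to normalize $f$. \qed

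\subsection{Proof of Theorem \ref{thzero}}

Let $0<r=|x|\le1$ and choose $J\in\N_0$ with $2^{-J}\le r<2^{1-J}$. Then
\[
w_j(r)\asymp
\begin{cases}
2^{j(d/p-s)}&\text{if }j\le J,\\
2^{J(d/p-s)}\,2^{-(j-J)(s-1/p)}&\text{if }j\ge J.
\end{cases}
\]
In particular $W(r)\ge w_J(r)\asymp r^{s-d/p}$, and \eqref{two} gives (ii).

Now let $(s,p,q)\in U(A)$, which is automatic if $s=d/p$. By \eqref{UA}, the
terms with $j\ge J$ have $\ell_{u'}$-norm $\asymp2^{J(d/p-s)}$. Hence
\[
W(r)\asymp r^{s-d/p}\quad\text{if }s<d/p,\qquad\quad
W(r)\asymp(1+J)^{1/u'}\quad\text{if }s=d/p.
\]
By Step~1 of the previous proof, $f(x)=\sum_jf_j(x)$. Since $1+J\asymp-\log r$
for $r\le1/2$, Proposition~\ref{point}(i) gives the inequalities in (i) and
(iii). The sharpness in (iii) follows from \eqref{two}. \qed

\end{document}
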